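\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\U}{\mathcal U}
\newcommand{\Ex}{\mathbb E}

\begin{document}

\title{Hereditary Approximation under Finite Representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ have the hereditary approximation property. We prove that every
Banach space which has the approximation property and is crudely finitely
representable in $X$ has the hereditary approximation property. The case of
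$X\oplus_2\ell_2$ is a recent theorem of Cai, Cheng, Sun and Sun. The
assumption of the approximation property can be dropped if all quotients of
subspaces of $X$ have it. We also show that the Hilbert summand can always be
replaced by some non-Hilbertian space, and that the hereditary approximation
property does not pass from $X$ to $\ell_2(X)$. The main tool is a
factorization through $X$ of approximable operators with values in an
ultrapower of $X$.
\end{abstract}
\maketitle

\section{Introduction}

A Banach space has the \emph{approximation property} (AP) when its identity
is a limit of finite-rank operators, uniformly on compact sets. If this can be
achieved with operators of norm at most one, the space has the \emph{metric
approximation property} (MAP). A space all of whose closed subspaces have the
AP is said to have the \emph{hereditary approximation property} (HAP).

Non-Hilbertian spaces with the HAP were discovered by
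Johnson~\cite{Johnson}, and Pisier~\cite{Pisier} added the weak Hilbert
spaces to the list. All these spaces are \emph{asymptotically Hilbertian}:
for some $\beta$ and every $n$, there is a finite-codimensional subspace whose
$n$-dimensional subspaces are all $\beta$-isomorphic to $\ell_2^n$. Examples
of a different kind come from the theorem of Johnson and
Szankowski~\cite{JS} that $X$ has the HAP whenever
\[
 d_n(X)=\sup\{d(E,\ell_2^{\dim E}):E\subset X,\ \dim E\le n\}
\]
increases slowly enough. Here $d$ is the Banach--Mazur distance.

Few operations are known to preserve the HAP. Direct sums do not, by an
example of Casazza, Garc\'ia and Johnson~\cite{CGJ}. Answering
\cite[Question~5]{JS}, Cai, Cheng, Sun and Sun~\cite{CCSS} recently proved
that $X\oplus_2H$ has the HAP whenever $X$ has it and $H$ is a Hilbert space.
This is the result we extend, and we know of no stronger one.

Say that $V$ is \emph{$\lambda$-finitely representable} in $X$ if every
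finite-dimensional subspace of $V$ is $\lambda$-isomorphic to a subspace of
$X$, and \emph{crudely finitely representable} in $X$ if this holds for some
$\lambda$. When $X$ is infinite dimensional, $X\oplus_2H$ is crudely finitely
representable in $X$, by Dvoretzky's theorem. Our main result shows that this
fact and the AP of $X\oplus_2H$ are all that matters.

\begin{theorem}\label{thm:main}
Let $X$ have the HAP, and let $V$ be crudely finitely representable in $X$.
If $V$ has the AP, then $V$ has the HAP.

More precisely, without any further assumption on $V$, a subspace $Y$ of $V$
has the AP if and only if the inclusion $Y\to V$ is a limit of finite-rank
operators from $Y$ to $V$, uniformly on compact sets.
\end{theorem}

For instance, an ultrapower or the bidual of $X$ has the HAP as soon as it has
the AP. In particular, if $X$ has the HAP and the uniform approximation
property, then all its ultrapowers have the HAP. For direct sums we obtain the
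following statement.

\begin{corollary}\label{cor:sum}
Let $X$ have the HAP and let $Z$ have the AP. Suppose that, for some
$\lambda$, the space $Z$ is $\lambda$-finitely representable in every
finite-codimensional subspace of $X$. Then $X\oplus_2Z$ has the HAP. In
particular, this holds when $Z$ is a Hilbert space.
\end{corollary}

Two stronger forms of the HAP pass to $V$ with no approximation hypothesis on
$V$ at all. A \emph{subquotient} is a quotient of a subspace. A complex space
$X$ has the \emph{Lidskii property} if the following holds: whenever
$T=\sum_kf_k\otimes x_k$, with $\sum_k\norm{f_k}\norm{x_k}<\infty$, is an
operator on $X$ with absolutely summable eigenvalues, the sum of the
eigenvalues, counted with algebraic multiplicity, equals $\sum_kf_k(x_k)$.
See~\cite{JStrace} for this property.

\begin{theorem}\label{thm:super}
Let $V$ be crudely finitely representable in $X$.
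\begin{enumerate}
\item[(a)] If all subquotients of $X$ have the AP, then so do all subquotients
of $V$.
\item[(b)] If $X$ has the Lidskii property, then so does $V$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} also lets us add summands which need not be finitely
representable in $X$.

\begin{theorem}\label{thm:slow}
Let $X$ be a superreflexive space with the HAP whose ultrapowers have the AP.
There is a sequence $\delta_n\to\infty$ such that $X\oplus_2Z$ has the HAP
for every Banach space $Z$ satisfying $d_n(Z)\le\delta_n$ for infinitely many
$n$.
\end{theorem}

The hypothesis holds if $X$ is asymptotically Hilbertian and has the HAP, or
if $X$ is superreflexive and its subquotients have the AP. For $X=\{0\}$ we
recover the theorem of~\cite{JS}, without its explicit rate.
Corollary~\ref{cor:sum} and Theorem~\ref{thm:slow} together give, for
\emph{every} $X$ with the HAP, a non-Hilbertian $Z$ such that $X\oplus_2Z$
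has the HAP (Corollary~\ref{cor:nonhilbert}).

Whether the HAP passes from $X$ to $\ell_2(X)$ is left open
in~\cite[Remark~7.1]{CCSS}, in connection with~\cite[Question~9]{JS}. The
answer is negative.

\begin{theorem}\label{thm:example}
There is a space $X=(\sum_k\ell_{p_k}^{n_k})_2$ such that every subquotient
of every finite power of $X$ has the AP, while $\ell_2(X)$ fails the HAP.
\end{theorem}

One would like to delete the words ``if $V$ has the AP'' from
Theorem~\ref{thm:main}, that is, to show that the HAP always passes to
ultrapowers. We neither prove nor disprove this. Remark~\ref{rem:open}
describes what remains.

We now outline the proof of Theorem~\ref{thm:main}. By a criterion of
Grothendieck, failure of the AP in $Y\subset V$ is witnessed by null
sequences of vectors $y_k$ and functionals $f_k$. As in~\cite{CCSS}, we carry
these data into $X$ along a compact operator, paying for the compactness with
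the decay of the data. The vectors define an operator $S:L\to V$ on a quotient
$L$ of $\ell_1$, and the hypothesis on $Y$ makes $S$ a norm limit of
finite-rank operators. We construct $S':L\to X$ and bounded functionals $g_k$
on $X$ with
\[
 g_kS'=f_kS\qquad(k\ge1).
\]
The closure of $S'(L)$ then fails the AP.

The classical way to factor such an operator is to expand it in a series of
finite-rank operators and to give each term its own summand in a sum of
finite-dimensional spaces. This goes back to Johnson~\cite{JohnsonCompact}
and Figiel~\cite{Figiel}. A version for finitely representable spaces, under
an extra hypothesis on the subspaces of finite codimension, appears in
Tokarev's preprint~\cite{Tokarev}. In our setting a finite-dimensional
subspace of $V$ may have no good copy far out in $X$. We therefore split each
term into a part which stays at a fixed place in $X$ and a part which can be
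moved into any subspace of finite codimension. The two parts interfere, but
the error made at each step has finite rank and is cancelled at the next step.
Unlike the argument in~\cite{CCSS}, this uses neither $K$-convexity nor a
change of coordinates for closed graphs.

Section~\ref{sec:prelim} collects the background. The splitting is obtained
in Section~\ref{sec:move} and the factorization in Section~\ref{sec:factor}.
Theorems~\ref{thm:main} and~\ref{thm:super} follow in Section~\ref{sec:proof}.
Sections~\ref{sec:slow} and~\ref{sec:example} contain the proofs of
Theorems~\ref{thm:slow} and~\ref{thm:example}.

\section{Preliminaries}\label{sec:prelim}

Scalars may be real or complex, except where the Lidskii property is
concerned. In the real case, ``unitary'' means orthogonal. Subspaces are
closed, operators are bounded and linear, and $f\otimes x$ denotes the
operator $v\mapsto f(v)x$. An operator is \emph{approximable} if it is a norm
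limit of finite-rank operators.

We write $(X_i)_\U$ for an ultraproduct and $X_\U$ for an ultrapower, and we
identify $X$ with the constant families in $X_\U$. The following facts are
standard; see~\cite{Heinrich}. A space is crudely finitely representable in
$X$ if and only if it is isomorphic to a subspace of some $X_\U$. The norm of
an operator $(T_i)_\U$ is $\lim_\U\norm{T_i}$. If $(X_i)_\U$ is reflexive, its
dual is $(X_i^*)_\U$. Ultrapowers of superreflexive spaces are reflexive, and
ultrapowers of spaces with the uniform approximation property have the AP. A
space $Z$ with $\sup_nd_n(Z)<\infty$ is isomorphic to a Hilbert space.

We use two theorems of Grothendieck~\cite{Grothendieck}; see
also~\cite[Section~1.e]{LT}. The first says that a reflexive space with the AP
has the MAP. The second says that $Y$ fails the AP if and only if there are a
summable sequence $\lambda_k\ge0$ and bounded sequences $(y_k)\subset Y$ and
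$(f_k)\subset Y^*$ such that
\begin{equation}\label{eq:witness}
 \sum_k\lambda_kf_k(y)y_k=0\quad(y\in Y),\qquad
 \sum_k\lambda_kf_k(y_k)=1.
\end{equation}
Choose $c_k\to\infty$ with $c_k\ge1$ and $\sum_kc_k^2\lambda_k<\infty$.
Replacing $(\lambda_k,y_k,f_k)$ by $(c_k^2\lambda_k,y_k/c_k,f_k/c_k)$, we may
always assume that $\norm{y_k}\to0$ and $\norm{f_k}\to0$.

For subquotients, the criterion involves only a scalar matrix.

\begin{lemma}\label{lem:subquotient}
A Banach space $E$ has a subquotient without the AP if and only if there are a
summable sequence $\lambda_k\ge0$ and bounded sequences $(x_k)\subset E$ and
$(f_k)\subset E^*$ such that
\begin{equation}\label{eq:matrix}
 \sum_k\lambda_kf_j(x_k)f_k(x_l)=0\quad(j,l\ge1),\qquad
 \sum_k\lambda_kf_k(x_k)=1.
\end{equation}
In that case both sequences can be chosen to tend to zero in norm.
\end{lemma}

\begin{proof}
Suppose that $E_1/E_2$ fails the AP, and take null sequences
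satisfying~\eqref{eq:witness} in that space. Lift the vectors to $E_1$, at
most doubling their norms. Compose the functionals with the quotient map and
extend them to $E$ by Hahn--Banach. This gives~\eqref{eq:matrix}.

Conversely, let $E_1$ be the closed span of the $x_k$, and put
$E_2=E_1\cap\bigcap_j\ker f_j$. The $f_j$ induce functionals on $E_1/E_2$
which separate its points. By~\eqref{eq:matrix}, the operator
$\sum_k\lambda_kf_k\otimes(x_k+E_2)$ annihilates every $x_l+E_2$, so it is
zero. Thus~\eqref{eq:witness} holds in $E_1/E_2$.
\end{proof}

\section{Finite-dimensional subspaces of an ultrapower}\label{sec:move}

In this section and the next, $X$ is infinite dimensional. We start with two
familiar facts, the first of which is Mazur's.

\begin{lemma}\label{lem:basic}
Let $X_0$ be a finite-codimensional subspace of $X$.
\begin{enumerate}
\item[(a)] For each finite-dimensional $F\subset X$ there is a
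finite-codimensional subspace $X_1\subset X_0$ such that
\[
 \max\{\norm v,\norm x\}\le3\norm{v+x}\qquad(v\in F,\ x\in X_1).
\]
\item[(b)] For each normed space $E$ of dimension $r<\infty$ there is
$A:E\to X_0$ with $\norm A\le1$ and $\norm e\le r\norm{Ae}$ for all $e\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take finitely many norm-one functionals $\varphi_j$ on $X$ with
$\norm v\le2\max_j|\varphi_j(v)|$ on $F$, and intersect $X_0$ with their
kernels. Then $\norm v\le2\norm{v+x}$, and the bound for $\norm x$ follows.
Part (b) holds because any two $r$-dimensional spaces are $r$-isomorphic, by
John's theorem.
\end{proof}

The next lemma provides the splitting. It writes a vector $e$ of the
ultrapower as $Je+(e-Je)$. The first term lies in $X$, and the norm of the
second can be controlled inside an arbitrary subspace of finite codimension.
It is important that $J$ is chosen before that subspace.

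\begin{lemma}\label{lem:move}
Let $E$ be a finite-dimensional subspace of $X_\U$. There is $J:E\to X$, with
$\norm J\le2$, which has the following property. For every
finite-codimensional $X_0\subset X$ there is $\Delta:E\to X_0$ such that
\[
 \norm\Delta\le6,\qquad \norm{e-Je}\le6\norm{\Delta e}\quad(e\in E).
\]
\end{lemma}

\begin{proof}
We may assume that $r=\dim E\ge1$. Put $\varepsilon=1/(4r)$. Bounded
representatives of a basis of $E$ give uniformly bounded operators
$J_i:E\to X$ with $e=(J_ie)_\U$ for all $e\in E$. Define seminorms on $E$ by
\[
 \rho_i(e)=\norm{e-J_ie}=\lim_{j,\U}\norm{J_je-J_ie},\qquad
 \rho(e)=\lim_{i,\U}\rho_i(e).
\]
These two limits, and the limit $\norm{J_ie}\to\norm e$, are uniform on the
unit ball of $E$, because the ball is compact and the functions are uniformly
Lipschitz. Hence the set
\[
 I_0=\{i:\norm{J_i}\le2\text{ and }
 |\rho_i(e)-\rho(e)|\le\varepsilon\norm e\text{ for all }e\in E\}
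\]
belongs to $\U$. Fix $i_0\in I_0$ and put $J=J_{i_0}$.

Now let $X_0$ be given. Take $A:E\to X_0$ from Lemma~\ref{lem:basic}(b), and
then $X_1\subset X_0$ from Lemma~\ref{lem:basic}(a) with $F=A(E)$. Let $P$ be
a finite-rank projection on $X$ with kernel $X_1$. The operators $PJ_i$ lie in
a bounded subset of a finite-dimensional space, so they converge in norm along
$\U$. Choose $i\in I_0$ with $PJ_i$ within $\varepsilon/2$ of the limit. Then
choose $j\in I_0$ with the same property and with
\[
 \rho_i(e)\le\norm{(J_j-J_i)e}+\varepsilon\norm e\qquad(e\in E).
\]
The operator $\Delta_0=(I-P)(J_j-J_i)$ takes values in $X_1$ and is within
$\varepsilon$ of $J_j-J_i$. In particular, $\norm{\Delta_0}\le5$. For
$e\in E$,
\begin{align*}
 \norm{e-Je}=\rho_{i_0}(e)&\le\rho_i(e)+2\varepsilon\norm e
 \le\norm{\Delta_0e}+4\varepsilon\norm e\\
 &\le\norm{\Delta_0e}+\norm{Ae}\le6\norm{\Delta_0e+Ae}.
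\end{align*}
So $\Delta=\Delta_0+A$ has the required properties.
\end{proof}

\section{Factorization of approximable operators}\label{sec:factor}

No approximation property is assumed in the following proposition.

\begin{proposition}\label{prop:factor}
Let $V$ be crudely finitely representable in $X$, let $L$ be a Banach space,
and let $S:L\to V$ be approximable. Let $(f_k)\subset V^*$ tend to zero in
norm. Then there are a compact operator $S':L\to X$ and a bounded sequence
$(g_k)\subset X^*$ such that $g_kS'=f_kS$ for every $k$.
\end{proposition}

\begin{proof}
Embed $V$ isomorphically in an ultrapower $X_\U$ and extend the $f_k$ by
Hahn--Banach. We may thus assume that $V=X_\U$. After rescaling,
$\norm{f_k}\le1$ and $S=\sum_{n\ge1}B_n$, where each $B_n$ has finite rank and
$\norm{B_n}\le4^{-n}$. Define $K:X_\U\to\ell_\infty$ by $Kx=(f_k(x))_k$. It is
enough to find a compact $S':L\to X$ and an operator $R:X\to\ell_\infty$ with
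$RS'=KS$, for the coordinates of $R$ will then serve as the $g_k$.

Let $J_n$ be given by Lemma~\ref{lem:move} for the space $B_n(L)$, and put
\[
 C=\sum_nJ_nB_n:L\to X,\qquad G_n=K(B_n-J_nB_n):L\to\ell_\infty.
\]
The operator $C$ is compact, and
\begin{equation}\label{eq:split}
 KS=KC+\sum_nG_n,
\end{equation}
with absolute convergence in operator norm.

Starting from $N_1=0$, we construct finite-rank operators
\[
 D_n:L\to X,\qquad R_n:X\to\ell_\infty,\qquad N_{n+1}:L\to\ell_\infty
\]
such that, for every $n\ge1$,
\begin{gather}
 \norm{D_n}\le7\cdot2^{-n},\qquad\norm{R_n}\le126\cdot2^{-n},\label{eq:i}\\
 R_nD_n=G_n+N_n,\qquad R_nD_j=R_jD_n=0\quad(j<n),\label{eq:ii}\\
 N_{n+1}=-(R_nC+KD_n),\qquad
 \rank(N_{n+1})\norm{N_{n+1}}\le4^{-n-1}.\label{eq:iii}
\end{gather}

Suppose that the first $n-1$ steps have been carried out. Put $r=\rank B_n$
and $s=\rank N_n$, so that $s\norm{N_n}\le4^{-n}$. Since $\ell_\infty$ is an
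$\mathcal L_{\infty,2}$-space, the range of $G_n+N_n$ lies in a subspace
$W\subset\ell_\infty$ which is $2$-isomorphic to $\ell_\infty^m$ for some $m$.
The numbers $m,r,s$ are now fixed, and we choose $\eta>0$ with
\[
 133(m+r+s)\eta\le4^{-n-1}.
\]
By compactness of $C$, there is a finite-dimensional $F\subset X$ which
contains $D_j(L)$ for all $j<n$ and satisfies
\begin{equation}\label{eq:F}
 \dist(C\alpha,F)\le\eta\norm\alpha\qquad(\alpha\in L).
\end{equation}
Let $X_0$ be the intersection of the kernels of the $R_j$ with $j<n$ and of
the finitely many $f_k|_X$ with $\norm{f_k}>\eta$. It has finite codimension,
and $\norm{Kx}\le\eta\norm x$ on $X_0$. Let $X_1\subset X_0$ be given by
Lemma~\ref{lem:basic}(a) for $F$.

We build $D_n$ from two pieces. Take $A:N_n(L)\to X_1$ from
Lemma~\ref{lem:basic}(b) and put $D'=2^nsAN_n$. Then
\[
 \norm{D'}\le2^{-n},\qquad\norm{N_n\alpha}\le2^{-n}\norm{D'\alpha}.
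\]
Let $X_2\subset X_1$ be given by Lemma~\ref{lem:basic}(a) for $D'(L)$. Take
$\Delta:B_n(L)\to X_2$ from Lemma~\ref{lem:move} and put
$D''=2^n\Delta B_n$. Since $\norm K\le1$,
\[
 \norm{D''}\le6\cdot2^{-n},\qquad
 \norm{G_n\alpha}\le6\cdot2^{-n}\norm{D''\alpha}.
\]
Set $D_n=D'+D''$. This operator takes values in $X_1$, has rank at most
$r+s$, and has norm at most $7\cdot2^{-n}$. By the choice of $X_2$, and then
of $X_1$,
\[
 \norm{(G_n+N_n)\alpha}\le21\cdot2^{-n}\norm{D_n\alpha}
 \le63\cdot2^{-n}\norm{D_n\alpha+v}\qquad(\alpha\in L,\ v\in F).
\]
Therefore $D_n\alpha+v\mapsto(G_n+N_n)\alpha$ is a well-defined operator from
$D_n(L)+F$ to $W$, of norm at most $63\cdot2^{-n}$. As $W$ is $2$-isomorphic
to $\ell_\infty^m$, Hahn--Banach gives an extension $R_n:X\to W$ of norm at
most $126\cdot2^{-n}$.

Now~\eqref{eq:i} holds. So does~\eqref{eq:ii}, because $R_n$ vanishes on $F$
and $D_n(L)\subset X_0$. The same two facts and~\eqref{eq:F} give
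$\norm{R_nC}\le126\eta$ and $\norm{KD_n}\le7\eta$. Thus
$N_{n+1}=-(R_nC+KD_n)$ has norm at most $133\eta$ and rank at most $m+r+s$.
This proves~\eqref{eq:iii} and completes the induction.

Finally, put
\[
 S'=C+\sum_nD_n,\qquad R=K|_X+\sum_nR_n.
\]
Both series converge absolutely by~\eqref{eq:i}, and $S'$ is compact. Since
$N_1=0$ and $\norm{N_n}\le4^{-n}$, it follows
from~\eqref{eq:ii}, \eqref{eq:iii} and~\eqref{eq:split} that
\begin{align*}
 RS'&=KC+\sum_n(KD_n+R_nC)+\sum_nR_nD_n\\
 &=KC-\sum_nN_{n+1}+\sum_n(G_n+N_n)=KS.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:matrix}
Let $V$ be crudely finitely representable in $X$, and let $(x_k)\subset V$ and
$(f_k)\subset V^*$ tend to zero in norm. There are bounded sequences
$(x_k')\subset X$ and $(g_k)\subset X^*$ with $g_j(x_k')=f_j(x_k)$ for all
$j,k$.
\end{corollary}

\begin{proof}
The operator $S:\ell_1\to V$ with $Se_k=x_k$ is the norm limit of its
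coordinate truncations. Apply Proposition~\ref{prop:factor} and put
$x_k'=S'e_k$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

If $X$ is finite dimensional, so is every space crudely finitely representable
in it, and the sum of $X$ and a Hilbert space is isomorphic to a Hilbert
space. We may therefore assume in this section that $X$ is infinite
dimensional.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\iota:Y\to V$ be the inclusion. If either $Y$ or $V$ has the AP, then
$\iota$ is a limit of finite-rank operators, uniformly on compact sets. It
remains to show that this property of $\iota$ implies the AP of $Y$.

Suppose that $Y$ fails the AP. Take $\lambda_k,y_k,f_k$ as
in~\eqref{eq:witness}, with both sequences tending to zero, and extend the
$f_k$ to $V$ with the same norms. The operator $\ell_1\to Y$ which sends $e_k$
to $y_k$ is compact. Let $L$ be the quotient of $\ell_1$ by its kernel, let
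$Q:L\to Y$ be the induced injective compact operator, and let $\alpha_k\in L$
be the class of $e_k$. Then $\norm{\alpha_k}\le1$ and $Q\alpha_k=y_k$. For
every $\alpha\in L$,
\begin{equation}\label{eq:L}
 \sum_k\lambda_kf_k(Q\alpha)\alpha_k=0.
\end{equation}
Indeed, the series converges in $L$, and $Q$ sends its sum to zero
by~\eqref{eq:witness}.

Since $Q$ is compact, the assumption on $\iota$ shows that $S=\iota Q$ is
approximable. Let $S'$ and $(g_k)$ be given by Proposition~\ref{prop:factor}.
Let $Y'\subset X$ be the closure of $S'(L)$, and put $y_k'=S'\alpha_k$. The
sequence $(y_k')$ is bounded and lies in $Y'$. Applying $S'$ to~\eqref{eq:L}
gives
\[
 \sum_k\lambda_kg_k(S'\alpha)y_k'=0\qquad(\alpha\in L).
\]
By continuity, $\sum_k\lambda_kg_k(y)y_k'=0$ for all $y\in Y'$. On the other
hand,
\[
 \sum_k\lambda_kg_k(y_k')=\sum_k\lambda_kf_k(y_k)=1.
\]
Thus~\eqref{eq:witness} holds in $Y'$, contrary to the HAP of $X$.
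\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
A finite-dimensional subspace of $X\oplus_2Z$ lies in $F\oplus_2E$ for some
finite-dimensional $F\subset X$ and $E\subset Z$. Take $X_1$ from
Lemma~\ref{lem:basic}(a) for $F$, and take $A:E\to X_1$ with
$\norm e\le\norm{Ae}\le\lambda\norm e$. Then
\[
 \tfrac13\max\{\norm v,\norm e\}\le\norm{v+Ae}
 \le2\lambda\max\{\norm v,\norm e\}\qquad(v\in F,\ e\in E).
\]
So $X\oplus_2Z$ is crudely finitely representable in $X$. It has the AP, and
Theorem~\ref{thm:main} applies. A Hilbert space satisfies the hypothesis with
$\lambda=2$, by Dvoretzky's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Part (a) follows from Lemma~\ref{lem:subquotient} and
Corollary~\ref{cor:matrix}, since~\eqref{eq:matrix} depends only on the
numbers $\lambda_k$ and $f_j(x_k)$.

For (b), rescale the terms of the given representation on $V$ so that it reads
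$T=\sum_k\lambda_kf_k\otimes x_k$, with $(\lambda_k)$ summable and
$(f_k),(x_k)$ tending to zero. Then $T=AB$, where $A:\ell_1\to V$ sends $e_k$
to $x_k$, and $B:V\to\ell_1$ is given by $Bx=(\lambda_kf_k(x))_k$. Take
$(x_k')$ and $(g_k)$ from Corollary~\ref{cor:matrix}, and define $A'$, $B'$
and $T'=A'B'$ on $X$ in the same way. Then $BA=B'A'$. Reversing the order of a
product does not change its nonzero eigenvalues or their algebraic
multiplicities. Hence $T$ and $T'$ have the same nonzero eigenvalues. If these
are absolutely summable, the Lidskii property of $X$ shows that their sum is
$\sum_k\lambda_kg_k(x_k')=\sum_k\lambda_kf_k(x_k)$.
\end{proof}

\begin{remark}\label{rem:open}
By Theorem~\ref{thm:main}, the HAP passes to ultrapowers if and only if every
ultrapower of a space with the HAP has the AP. By Theorem~\ref{thm:super}(a),
a counterexample would have a subquotient without the AP. Thus, if the HAP
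passes to quotients, then it passes to ultrapowers. In our proof, the AP of
$V$ is needed only to make $S$ approximable. Corollary~\ref{cor:matrix} avoids
this need by working on $\ell_1$ instead of $L$. In doing so it loses the
linear relations among the vectors $y_k$, and this is why it produces a
subquotient rather than a subspace.
\end{remark}

\section{Non-Hilbertian summands}\label{sec:slow}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
We claim that for every $N$ there is $m(N)$ with the following property. If
$d_{m(N)}(Z)\le N$, if $Y$ is a subspace of $X\oplus_2Z$, and if
$y_1,\ldots,y_N$ lie in the unit ball of $Y$, then some finite-rank operator
$T$ on $Y$ satisfies
\begin{equation}\label{eq:approx}
 \norm T\le2,\qquad\norm{Ty_i-y_i}\le1/N\quad(i\le N).
\end{equation}

Suppose that the claim fails for some $N$. For each $m$, choose a
counterexample $Z_m$, $Y_m$, $(y_{i,m})_{i\le N}$ with $d_m(Z_m)\le N$. Let
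$\U$ be a free ultrafilter on $\mathbb N$. The space $H=(Z_m)_\U$ satisfies
$d_n(H)\le N$ for all $n$, so it is isomorphic to a Hilbert space. By
Theorem~\ref{thm:main}, $X_\U$ has the HAP, and by Corollary~\ref{cor:sum} so
does $X_\U\oplus_2H$. This space is reflexive. Its subspace $Y=(Y_m)_\U$
therefore has the MAP.

Put $y_i=(y_{i,m})_\U$, and choose a finite-rank operator $T$ on $Y$ with
$\norm T\le1$ and $\norm{Ty_i-y_i}<1/N$ for $i\le N$. Since
$Y^*=(Y_m^*)_\U$, we can write $T=(T_m)_\U$ with finite-rank operators $T_m$
on $Y_m$. For $\U$-almost every $m$, the operator $T_m$
satisfies~\eqref{eq:approx} for the vectors $y_{i,m}$. This contradiction
proves the claim.

Since $d_n(Z)$ is nondecreasing in $n$, we may take $m(N)$ strictly
increasing. Put $\delta_n=N$ for $m(N)\le n<m(N+1)$, and $\delta_n=1$ for
$n<m(1)$. If $d_n(Z)\le\delta_n$ for infinitely many $n$, then
$d_{m(N)}(Z)\le N$ for infinitely many $N$. By~\eqref{eq:approx}, the identity
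of each subspace of $X\oplus_2Z$ is a pointwise limit of finite-rank operators
of norm at most two. The convergence is then uniform on compact sets.
\end{proof}

\begin{corollary}\label{cor:nonhilbert}
For every $X$ with the HAP there is a space $Z$, not isomorphic to a Hilbert
space, such that $X\oplus_2Z$ has the HAP.
\end{corollary}

\begin{proof}
Suppose first that $X$ is asymptotically Hilbertian, with constant $\beta$.
Then $X$ is reflexive~\cite[Chapter~14]{PisierBook}, so weak limits define a
projection $w$ of any ultrapower $X_\U$ onto $X$. Let $E\subset\ker w$ be
finite dimensional, and represent it by operators $J_i$ as in the proof of
Lemma~\ref{lem:move}. For every finite-rank projection $P$ on $X$ we have
$\norm{PJ_i}\to0$ along $\U$. Hence $E$ embeds almost isometrically in every
finite-codimensional subspace of $X$, and $d(E,\ell_2^{\dim E})\le\beta$. It
follows that $X_\U$ is isomorphic to the sum of $X$ and a Hilbert space. It is
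thus reflexive and has the AP, so Theorem~\ref{thm:slow} applies.

For $Z$ we take a sum $(\sum_k\ell_{p_k}^{n_k})_2$, as in~\cite{Johnson}.
Having chosen the first $k$ blocks, pick $n\ge k$ such that $\delta_n$ exceeds
both $2$ and the distance of their sum from Euclidean space. Require all later
exponents to be so close to $2$ that the $n$-dimensional subspaces of the
remaining sum are $2$-isomorphic to $\ell_2^n$. This gives
$d_n(Z)\le\delta_n$. Choosing $p_k\ne2$ and $n_k$ large makes $Z$
non-Hilbertian.

Suppose now that $X$ is not asymptotically Hilbertian. Direct the family
$(X_i)$ of its finite-codimensional subspaces by reverse inclusion, let $\U$
be an ultrafilter containing all tails, and put $Z_0=(X_i)_\U$. This space is
$2$-finitely representable in every $X_i$. For every $\beta$ there is $n$ such
that $d_n(X_i)>\beta$ for all $i$, whence $d_n(Z_0)\ge\beta$. So neither $Z_0$
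nor any of its finite-codimensional subspaces is isomorphic to a Hilbert
space. Mazur's construction gives a subspace $Z\subset Z_0$ with a
finite-dimensional decomposition $(E_k)$ such that
$d(E_k,\ell_2^{\dim E_k})\ge k$. This space has the AP, and
Corollary~\ref{cor:sum} applies.
\end{proof}

\section{Countable sums}\label{sec:example}

Put $t_k=4^{3^k}$ for $k\ge0$. For $k\ge1$ let
\[
 n_k=2^{t_k},\qquad\frac12-\frac1{p_k}=\frac1{t_{k-1}},\qquad
 X=\Big(\sum_{k\ge1}\ell_{p_k}^{n_k}\Big)_2 .
\]
Thus $2<p_k\le4$, and $p_k$ decreases to $2$. Theorem~\ref{thm:example} is
the conjunction of Propositions~\ref{prop:powers} and~\ref{prop:ell2} below.

For a Banach space $E$, let $\Gamma_n(E)$ be the supremum of
$|\det(f_i(x_j))_{i,j\le n}|^{1/n}$, taken over $x_j$ and $f_i$ in the unit
balls of $E$ and $E^*$. The next lemma is Pisier's determinant
argument~\cite{Pisier}, which Johnson and Szankowski~\cite{JStrace} extended
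to their $\Gamma$-spaces. We give the short proof.

\begin{lemma}\label{lem:det}
If some subquotient of $E$ fails the AP, then $\Gamma_n(E)\to\infty$.
\end{lemma}

\begin{proof}
Take $\lambda_k,x_k,f_k$ as in~\eqref{eq:matrix}, with $x_k$ and $f_k$ in the
unit balls, and put $a_{jk}=\lambda_jf_j(x_k)$. The matrix $(a_{jk})$ has
square zero and trace one, and $|a_{jk}|\le\lambda_j$. Consequently
\[
 \sum_{k_1,\ldots,k_n}\det(a_{k_ik_j})_{i,j\le n}=1.
\]
Indeed, the sum converges absolutely. When the determinant is expanded, the
identity permutation contributes $1$, and a permutation with a cycle of length
at least two contributes $0$. Terms with a repeated index vanish. Hence
$1\le n!\,\sigma_n\Gamma_n(E)^n$, where $\sigma_n$ is the coefficient of $t^n$
in $\prod_k(1+\lambda_kt)$. For each $\varepsilon>0$, this product is at most
$C_\varepsilon e^{\varepsilon t}$ for all $t\ge0$. Taking $t=n/\varepsilon$
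gives $n!\,\sigma_n\le C_\varepsilon(e\varepsilon)^n$. Therefore
$\liminf_n\Gamma_n(E)\ge1/(e\varepsilon)$.
\end{proof}

\begin{proposition}\label{prop:powers}
For every positive integer $s$, all subquotients of $X^s$ have the AP.
\end{proposition}

\begin{proof}
Let $p\ge2$ and $\gamma=1/2-1/p$. Let $x_1,\ldots,x_M\in\ell_p$, let
$(u_{ij})$ be a unitary matrix, and put $z_i=\sum_ju_{ij}x_j$. Then
$\sum_i|z_i|^2=\sum_j|x_j|^2$ coordinatewise. By the inequalities of H\"older
and Minkowski,
\begin{equation}\label{eq:unitary}
 \Big(\sum_i\norm{z_i}^2\Big)^{1/2}
 \le M^\gamma\Big\|\Big(\sum_i|z_i|^2\Big)^{1/2}\Big\|_p
 \le M^\gamma\Big(\sum_j\norm{x_j}^2\Big)^{1/2}.
\end{equation}
The inequality between the outer terms passes to $\ell_2$ sums.

Give $X^s$ the $\ell_2$ sum norm, and write $X^s=F\oplus_2X'$, where $F$
consists of the first $k$ blocks of each copy of $X$. Put $N=\dim F\le2sn_k$
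and $M=n_k^2$, and take $k$ so large that $M>N$. Every block of $X'$ has
$M^\gamma\le M^{1/t_k}=4$.

Let $x_j$ and $f_i$, for $i,j\le M$, lie in the unit balls of $X^s$ and its
dual, and let $x_j'$ be the component of $x_j$ in $X'$. The matrix
$A=(f_i(x_j))$ differs from $B=(f_i(x_j'))$ by a matrix of rank at most $N$.
By~\eqref{eq:unitary}, $|\sum_{i,j}u_{ij}f_i(x_j')|\le4M$ for every unitary
$(u_{ij})$. So the singular values $s_j(B)$ have sum at most $4M$. Moreover,
$s_1(A)\le M$ and $s_{N+j}(A)\le s_j(B)$. The arithmetic-geometric mean
inequality now gives
\[
 |\det A|\le M^N\Big(\frac{4M}{M-N}\Big)^{M-N}\le(eM)^N4^M.
\]
Since $N\log(eM)/M\to0$ as $k\to\infty$, we have $\Gamma_M(X^s)\le5$ for all
large $k$. Apply Lemma~\ref{lem:det}.
\end{proof}

The dimensions $n_k^2$ cease to play this role in $\ell_2(X)$, where each
block can be repeated as often as we wish. Our construction follows
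Davie~\cite{Davie}, with Haar unitaries in place of characters, as
in~\cite{CS}. Anisca and Chlebovec~\cite{AC} gave a general criterion for
$\ell_2(Z)$ to fail the HAP in the case of cotype~$2$.

\begin{proposition}\label{prop:ell2}
The space $\ell_2(X)$ has a subspace without the AP.
\end{proposition}

\begin{proof}
Put $m_0=t_1$ and $\eta_m=2^{-m^{1/3}}$. Given $m\ge m_0$, choose $k$ with
$t_k\le m<t_{k+1}$, and consider the two pairs $(p,n)=(p_k,n_k)$ and
$(p,n)=(p_{k+1},2^m)$. In both cases $\ell_p^n$ embeds isometrically in $X$,
and $n$ divides $2^m$. The corresponding values of $\log_2n^{1/2-1/p}$ are
$t_k/t_{k-1}$ and $m/t_k$. Their product is $m/t_{k-1}\ge m^{2/3}$, so one of
the pairs satisfies $n^{1/p-1/2}\le\eta_m$. For that pair, let $G_m$ be the
$\ell_2$ sum of $3\cdot2^m/n$ copies of $\ell_p^n$. The space
$E=(\sum_{m\ge m_0}G_m)_2$ embeds isometrically in $\ell_2(X)$.

We also equip $G_m$ with the Euclidean structure given by its $D=3\cdot2^m$
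coordinates. Let $\theta$ be uniformly distributed on the Euclidean unit
sphere of $G_m$, or on that of a coordinate hyperplane. In these two cases put
$D'=D$ and $D'=D-1$, respectively. Then $\Ex|\theta_i|^4\le3/(D')^2$. Since
$2<p\le4$, Jensen's inequality gives
\begin{equation}\label{eq:sphere}
 \Ex\norm\theta^2\le\frac Dn\,n^{2/p}\,\frac{\sqrt3}{D'}\le4\eta_m^2 .
\end{equation}

Let $K_m$ be a Hilbert space of dimension $2^m$, let $K$ be the algebraic
direct sum of the $K_m$ for $m\ge m_0$, and let $P_m$ be the projection of $K$
onto $K_m$. Put
\[
 R_m=2^{-m-1}P_{m+1}-2^{-m}P_m .
\]
This operator has trace zero and norm $2^{-m}$. Let
$U_m:K_m\oplus_2K_{m+1}\to G_m$ be independent Haar distributed unitaries. For
$\xi\in K$, let $\Phi\xi\in E$ have $m$th component $U_m(P_m+P_{m+1})\xi$. Let
$Y$ be the closure of $\Phi(K)$.

For each coordinate unit vector $e$ of $G_m$, let $f_e\in E^*$ be the
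corresponding coordinate functional, which has norm one, and put
$y_e=\Phi R_mU_m^*e\in Y$. The only possibly nonzero components of $y_e$ have
indices $m-1$, $m$ and $m+1$. Conditionally on $U_m$, the two outer components
are uniformly distributed on Euclidean spheres of radius at most $2^{-m}$.

The middle component is $U_mR_mU_m^*e$. Its law is invariant under the
unitaries which fix $e$. So its part orthogonal to $e$ is, conditionally on
its length, uniformly distributed on a sphere in $e^\perp$ of radius at most
$2^{-m}$. Its coordinate along $e$ has the law of $\sum_i\mu_i|\theta_i|^2$,
where $\theta$ is uniform on the sphere in dimension $D$, and the $\mu_i$ are
the eigenvalues of $R_m$ on $K_m\oplus_2K_{m+1}$. Since $\sum_i\mu_i=0$,
\[
 \Ex\Big|\sum_i\mu_i|\theta_i|^2\Big|^2
 =\big(\Ex|\theta_1|^4-\Ex|\theta_1\theta_2|^2\big)\sum_i\mu_i^2
 \le\frac3D\,4^{-m}\le(2^{-m}\eta_m)^2 .
\]
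Together with~\eqref{eq:sphere}, this gives
$\Ex\norm{y_e}\le7\cdot2^{-m}\eta_{m-1}$. Summing over all $e$ and $m$, we
obtain
\[
 \Ex\sum_e\norm{y_e}\le21\sum_m\eta_{m-1}<\infty.
\]
Fix unitaries $U_m$ for which $\sum_e\norm{y_e}<\infty$.

For each $m$, summation over the coordinate vectors $e$ of $G_m$ gives
\[
 \sum_ef_e(\Phi\xi)y_e=\Phi R_m\xi\quad(\xi\in K),\qquad
 \sum_ef_e(y_e)=\tr R_m=0.
\]
The sum over $m$ telescopes: $\sum_mR_m\xi=-2^{-m_0}P_{m_0}\xi$. Let
$(\zeta_i)$ be an orthonormal basis of $K_{m_0}$, and define $h_i\in E^*$ by
$h_i(x)=2^{-m_0}\langle U_{m_0}^*x_{m_0},\zeta_i\rangle$. Then
\[
 \sum_ih_i(\Phi\xi)\Phi\zeta_i=2^{-m_0}\Phi P_{m_0}\xi,\qquad
 \sum_ih_i(\Phi\zeta_i)=1.
\]
Hence the absolutely convergent series
$\sum_ih_i\otimes\Phi\zeta_i+\sum_ef_e\otimes y_e$, whose vectors all lie in
$Y$, represents an operator which vanishes on $\Phi(K)$, and therefore on $Y$.
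Its diagonal sum is $1$. After normalization this is~\eqref{eq:witness}, so
$Y$ fails the AP.
\end{proof}

\end{document}
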